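\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}

\title{Reducing Revenue to Welfare Maximization: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Daskalakis and Weinberg showed that, for independent additive bidders and arbitrary feasibility constraints, black-box access to a welfare maximizer suffices to find an $\epsilon$-BIC auction with revenue within $\epsilon$ of the optimum. Their algorithm is fully polynomial, and the auction is a distribution over simple virtual VCG allocation rules. We give a short, self-contained proof of this theorem.

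Our mechanism keeps a counter for each possible misreport and updates the counters against one sampled type profile per round. It stops at a random round and runs the virtual VCG rule that the counters define. A single inequality for the squared norm of the counters gives both the revenue and the incentive guarantee. The proof uses no linear programming, no geometry of reduced forms and no concentration inequality. The guarantees hold with no failure probability, and the mechanism is ex-post individually rational by construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has $n$ items and faces $m$ bidders whose private values are drawn from known distributions. A set system $\F$ lists the allocations she may choose. It can encode limited supply, unit demand, public goods, or any other constraint. She wants the Bayesian incentive compatible (BIC) and individually rational (IR) auction with the largest expected revenue. For one item, Myerson~\cite{Myerson} showed that she should transform bids into virtual bids and then maximize welfare. Cai, Daskalakis and Weinberg~\cite{CDW12} extended this reduction to the following problem.

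\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Multi-Dimensional Mechanism Design Problem (MDMDP).} The input consists of distributions $\D_1,\dots,\D_m$ over value vectors, one for each of $m$ independent additive bidders, and a black box $A_\F$ that finds a maximum-weight allocation in $\F$. The goal is a BIC and IR mechanism that always allocates within $\F$ and has the highest possible expected revenue, $\opt$.
\end{minipage}}\medskip

Their main result (Informal Theorem~1 and Theorem~6 in the arXiv version of~\cite{CDW12}) is the following. We state it formally, in a slightly stronger form, as Theorem~\ref{thm:main} of Section~\ref{sec:revenue}.

\begin{informaltheorem}[\cite{CDW12}]
For every $\F$, an $\epsilon$-BIC and IR mechanism with revenue at least $\opt-\epsilon$ can be found and run in time polynomial in the number of items, the total number of bidder types, the bit complexity of the input, $1/\epsilon$, and the running time of $A_\F$. Its allocation rule is a distribution over simple virtual VCG allocation rules.
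\end{informaltheorem}

The original proof optimizes over the polytope of feasible reduced forms with two nested ellipsoid algorithms, and then decomposes the optimum into corners. To be efficient, it replaces this polytope by a sampled proxy and shows that each of the two is close to the other. We prove the theorem without any of these steps. Our subject is this theorem alone: we neither use nor reprove the exact characterization of reduced forms in~\cite{CDW12}, or the results there on item-symmetric and correlated settings.

\subsection{Related Work}

\subsubsection{Structural Results}
Cai, Devanur and Weinberg~\cite{CDW16} showed that Lagrange multipliers for the incentive constraints define virtual values, and that virtual welfare bounds revenue from above. Lemma~\ref{lem:lagrange} is a variant of their computation. They require the multipliers to form a flow, so that the payments cancel. We allow arbitrary nonnegative multipliers and absorb the imbalance by letting each type pay either her whole bid or nothing. Payments of this all-or-nothing kind already appear in the work of Bhalgat, Gollapudi and Munagala~\cite{BGM}.

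\subsubsection{Algorithmic Results}
The reduction was extended to approximate welfare algorithms and to more general settings in~\cite{CDW13a,CDW13b}, again through the ellipsoid method. Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ} made its output exactly BIC by a separate transformation.

The closest work, and the simplest earlier approach we know, is~\cite{BGM}. That paper applies multiplicative weights to the equations linking interim and ex-post variables, and outputs a uniform mixture of the mechanisms found in its rounds. Each round solves a linear program containing the BIC constraints and a revenue target, and estimates interim quantities from a batch of samples. The running time is polynomial in the reciprocal of the smallest type probability, which can be exponential in the input size. It therefore does not give the full theorem, and its authors leave this dependence as future work. Our proof has no such dependence. It also needs no linear program, revenue target, regret theorem or bound on sampling error.

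The update rule and potential that we use are those of the \emph{drift-plus-penalty} method from stochastic network optimization~\cite{Neely10}, a relative of Blackwell approachability~\cite{Blackwell}. Neely~\cite{Neely13} applied this method to equilibrium constraints in repeated games. Zhang et al.~\cite{Zhang} compute optimal mechanisms in extensive-form games by no-regret learning on a Lagrangian. Treating samples from the prior as part of a scheme's own randomness is an idea we take from Dughmi and Xu~\cite{DX}, who used it for Bayesian persuasion. Our contribution is to combine these ideas into a short proof of the full theorem.

\subsection{Our Approach and Intermediate Results}
Give each incentive constraint a nonnegative multiplier. In Section~\ref{sec:virtual} we show that, for any multipliers, an explicit simple virtual VCG mechanism nearly maximizes the Lagrangian. In Section~\ref{sec:algorithm} we let each multiplier accumulate the gain from its misreport against sampled opponents. Expanding a square shows that the multipliers stay small and that the average revenue is nearly optimal. Small multipliers mean small average gains from lying, and Section~\ref{sec:revenue} draws the conclusion.

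Two choices remove the usual sampling analysis. First, the sampling takes place inside the mechanism. Revenue and incentive compatibility are defined in expectation over a mechanism's coins, so unbiased estimates are all we need. Second, every report of a bidder is tried against the same sampled opponents, so rare types are tested as often as common ones. (The proxy distribution of~\cite{CDW12} conditions on each type for the same reason.) Small probabilities then affect only the bit length of the virtual bids.

\section{Preliminaries and Notation}\label{sec:prelim}

Bidder $i$'s type $t_i\in[0,1]^n$ is drawn independently from $\D_i$, which has finite support $T_i$. We write $\D=\times_i\D_i$, $q_i(A)=\Pr[t_i=A]>0$ for $A\in T_i$, and $N=\sum_i|T_i|\ge m$. All values and probabilities are rationals whose numerators and denominators have at most $\ell$ bits. As in~\cite{CDW12}, we may read these numbers and sample from $\D$.

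An allocation is a matrix $x\in\{0,1\}^{m\times n}$ with rows $x_i$, and $\F$ is any nonempty set of allocations. A bidder of type $A$ who receives $x_i$ and pays $p$ has utility $A\cdot x_i-p$. Given weight vectors $w_1,\dots,w_m$, possibly with negative entries, $A_\F$ returns an $x\in\F$ maximizing $\sum_i w_i\cdot x_i$. A \emph{virtual VCG allocation rule} is given by maps $f_i:T_i\to\mathbb{R}^n$. On bids $t$ it runs $A_\F$ on $f_1(t_1),\dots,f_m(t_m)$. The rule is \emph{simple} if the maximizer is unique for every $t$.

A mechanism $M$ maps bids in $\times_iT_i$, possibly at random, to an allocation in $\F$ and to payments. Let $\pi_i(B)\in[0,1]^n$ and $p_i(B)$ be bidder $i$'s expected allocation and payment when she reports $B$. The expectation is over the coins of $M$ and the other bidders' truthful reports. The revenue of $M$, and the \emph{gain} of type $A$ from reporting $B$, are
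\[
\rev(M)=\sum_{i}\sum_{A\in T_i}q_i(A)\,p_i(A),\qquad
g_i(A,B)=\big(A\cdot\pi_i(B)-p_i(B)\big)-\big(A\cdot\pi_i(A)-p_i(A)\big).
\]
We collect the gains in a vector $g(M)$, which has at most $N^2$ coordinates. Both $\rev$ and $g$ are linear under mixing of mechanisms.

The mechanism is \emph{BIC} if $g(M)\le0$. It is \emph{$\epsilon$-BIC} if every gain is at most $\epsilon v_{\max}$, where $v_{\max}$ is the largest value of any type for any item. This implies $\epsilon$-BIC as defined in~\cite{CDW12}. The mechanism is \emph{interim IR} if $p_i(A)\le A\cdot\pi_i(A)$ for all $i$ and $A$. It is \emph{ex-post IR} if a truthful bidder's realized utility is never negative. We let $\opt$ be the supremum of revenue over all BIC and interim IR mechanisms. Note that $\opt\ge0$, since a fixed allocation can be given away.

We assume that $1/\epsilon$ is a positive integer and that $v_{\max}=1$. Dividing all values by $v_{\max}$ at most doubles $\ell$, and undoing the scaling multiplies all errors by $v_{\max}\le1$. (If $v_{\max}=0$, each bidder has one type, all gains vanish, and no scaling is needed.) We use one standard observation.

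\begin{observation}\label{obs:prices}
In the definition of $\opt$ it suffices to consider BIC mechanisms with
\begin{equation}\label{eq:prices}
0\le p_i(A)\le A\cdot\pi_i(A)\qquad\text{for all $i$ and $A\in T_i$.}
\end{equation}
\end{observation}
\begin{proof}
The upper bound is interim IR. Suppose bidder $i$'s lowest price is $p_i(B)=-c<0$. Every type gets utility at least $c$ by reporting $B$, and hence, by BIC, also by reporting truthfully. Adding $c$ to all payments of bidder $i$ therefore preserves BIC and interim IR, and it raises the revenue.
\end{proof}

\section{Virtual VCG Allocation Rules from Multipliers}\label{sec:virtual}

Fix $V>0$, the weight that we place on revenue. Let $\lambda\ge0$ be a vector of multipliers $\lambda_i(A,B)$, indexed like $g$. For $A\in T_i$, with sums over $B\in T_i$, put
\[
a_i(A)=\sum_B\lambda_i(A,B),\qquad b_i(A)=Vq_i(A)+\sum_B\lambda_i(B,A),
\]
and define the virtual type
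\begin{equation}\label{eq:phi}
\varphi_i(A)=\frac{1}{q_i(A)}\Big(\max\{a_i(A),b_i(A)\}\,A-\sum_B\lambda_i(B,A)\,B\Big)\in\mathbb{R}^n .
\end{equation}

\begin{definition}\label{def:M}
The mechanism $M_\lambda$ uses the virtual VCG allocation rule with
\[
f_{ij}(A)=\lfloor\varphi_{ij}(A)\rfloor+2^{-(i-1)n-j}.
\]
If the bids are $t$ and the chosen allocation is $x$, then bidder $i$ pays $t_i\cdot x_i$ when $b_i(t_i)>a_i(t_i)$, and pays nothing otherwise.
\end{definition}

This rule is simple: the binary digits of the fractional part of $\sum_if_i(t_i)\cdot x_i$ are the entries of $x$, so no two allocations tie. Every payment lies between $0$ and the reported value of the items received. Thus $M_\lambda$ is ex-post IR and $0\le\rev(M_\lambda)\le mn$. In general $M_\lambda$ is far from BIC, but its weighted gains are controlled by its revenue.

\begin{lemma}\label{lem:lagrange}
For every $\lambda\ge0$, we have $\lambda\cdot g(M_\lambda)\le V\big(\rev(M_\lambda)-\opt\big)+2mn$.
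\end{lemma}
\begin{proof}
For any mechanism $M$ let $L(M)=V\rev(M)-\lambda\cdot g(M)$. Collecting the coefficients of $p_i(A)$ and $\pi_i(A)$ gives
\begin{equation}\label{eq:L}
L(M)=\sum_{i,A}\Big[\big(b_i(A)-a_i(A)\big)\,p_i(A)+\Big(a_i(A)\,A-\sum_B\lambda_i(B,A)\,B\Big)\cdot\pi_i(A)\Big].
\end{equation}
If $M$ satisfies~\eqref{eq:prices}, the first term in the brackets is at most $\max\{b_i(A)-a_i(A),0\}\,A\cdot\pi_i(A)$. So $L(M)$ is at most the expected virtual welfare
\[
W(M)=\sum_{i,A}q_i(A)\,\varphi_i(A)\cdot\pi_i(A)=\E\Big[\sum_i\varphi_i(t_i)\cdot x_i\Big],
\]
where $t\sim\D$ and $x$ is the allocation of $M$ on $t$. The payments of $M_\lambda$ make this an equality, so $L(M_\lambda)=W(M_\lambda)$.

Since $|f_{ij}(A)-\varphi_{ij}(A)|\le1$, the $f$-weight and the $\varphi$-weight of any allocation differ by at most $mn$. The mechanism $M_\lambda$ maximizes the $f$-weight on every profile, so $W(M_\lambda)\ge W(M)-2mn$ for every $M$.

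Now let $M^*$ be any BIC mechanism satisfying~\eqref{eq:prices}. As $\lambda\cdot g(M^*)\le0$,
\[
L(M_\lambda)=W(M_\lambda)\ \ge\ W(M^*)-2mn\ \ge\ L(M^*)-2mn\ \ge\ V\rev(M^*)-2mn .
\]
Take the supremum over $M^*$, using Observation~\ref{obs:prices}, and rearrange.
\end{proof}

\section{Algorithm for the Multipliers}\label{sec:algorithm}

Set $V=4n^2N^2/\epsilon$, and let $S$ be the least power of two with $S\ge4mnV/\epsilon^2$. Consider the following random process.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The counter process.} Start from $\lambda^0=0$. In round $s=0,1,\dots,S-1$:
\begin{enumerate}
\item Draw a fresh profile $t^s\sim\D$.
\item For every $i$ and every $B\in T_i$, run $M_{\lambda^s}$ on the bids $(B,t^s_{-i})$.
\item For $A,B\in T_i$, let $G^s_i(A,B)$ be type $A$'s utility for the outcome on $(B,t^s_{-i})$, minus her utility for the outcome on $(A,t^s_{-i})$.
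\item Set $\lambda^{s+1}=\max\{\lambda^s+G^s,\,0\}$, coordinate by coordinate.
\end{enumerate}
\textbf{The mechanism $\widehat M$.} Draw $\sigma$ uniformly from $\{0,\dots,S-1\}$. Privately simulate the process until $\lambda^\sigma$ is known. Then run $M_{\lambda^\sigma}$ on the actual bids.
\end{minipage}}\medskip

For the analysis we let the process run for all $S$ rounds, independently of $\sigma$. The simulation does not look at the actual bids, so $\widehat M$ is a mixture of the mechanisms $M_\lambda$, and
\begin{equation}\label{eq:mix}
\rev(\widehat M)=\frac1S\sum_{s<S}\E\big[\rev(M_{\lambda^s})\big],\qquad
g(\widehat M)=\frac1S\sum_{s<S}\E\big[g(M_{\lambda^s})\big].
\end{equation}
Because $t^s$ is fresh and the bidders are independent,
\begin{equation}\label{eq:unbiased}
\E[G^s\mid\lambda^s]=g(M_{\lambda^s}).
\end{equation}
Values and payments lie in $[0,n]$, so every coordinate of $G^s$ lies in $[-2n,2n]$. Below, $\|\cdot\|$ is the Euclidean norm.

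\begin{lemma}\label{lem:drift}
$\E\|\lambda^S\|^2\le2VS\,\big(\rev(\widehat M)-\opt+\epsilon\big)$.
\end{lemma}
\begin{proof}
Replacing negative coordinates by zero does not increase the norm, so
\[
\|\lambda^{s+1}\|^2\le\|\lambda^s+G^s\|^2\le\|\lambda^s\|^2+2\lambda^s\cdot G^s+4n^2N^2 .
\]
Condition on $\lambda^s$, and apply~\eqref{eq:unbiased} and Lemma~\ref{lem:lagrange}:
\[
\E\big[\|\lambda^{s+1}\|^2\mid\lambda^s\big]\le\|\lambda^s\|^2+2V\big(\rev(M_{\lambda^s})-\opt\big)+4mn+4n^2N^2 .
\]
The last two terms add up to at most $8n^2N^2=2V\epsilon$. Take expectations, sum over $s<S$, and use~\eqref{eq:mix}.
\end{proof}

\section{Revenue-Maximizing Mechanisms}\label{sec:revenue}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, every $\F$, and every product distribution $\D$ with finite support in $[0,1]^{nm}$, the mechanism $\widehat M$ has the following properties.
\begin{enumerate}
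\item Its allocation rule is a distribution over simple virtual VCG allocation rules.
\item It is $\epsilon$-BIC and ex-post IR, and its expected revenue is at least $\opt-\epsilon$.
\item Given $\D$ and black-box access to $A_\F$, it can be described and run in time polynomial in $\ell,n,N$ and $1/\epsilon$, plus $O(mn^3N^3/\epsilon^3)$ calls to $A_\F$. Each weight in these calls has $O(\ell+mn+\log(N/\epsilon))$ bits.
\end{enumerate}
\end{theorem}

Theorem~6 of~\cite{CDW12} asks for such a mechanism, or a succinct description of one, with failure probability at most $\eta$. It allows the same polynomial time for running the mechanism as for finding it. Since $N\le m\max_i|T_i|$, Theorem~\ref{thm:main} gives that result with failure probability zero.

\begin{proof}
The first property and ex-post IR hold because $\widehat M$ is a mixture of the mechanisms $M_\lambda$.

\emph{Revenue.} The left side of Lemma~\ref{lem:drift} is nonnegative, so $\rev(\widehat M)\ge\opt-\epsilon$.

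\emph{Incentives.} We have $\rev(\widehat M)\le mn$, $\opt\ge0$ and $\epsilon\le mn$. So the same lemma gives $\E\|\lambda^S\|^2\le4mnVS\le\epsilon^2S^2$. Also $\lambda^{s+1}\ge\lambda^s+G^s$, and hence $\sum_{s<S}G^s\le\lambda^S$ in every coordinate. By~\eqref{eq:mix} and~\eqref{eq:unbiased}, every gain in $\widehat M$ satisfies
\[
g_i(A,B)=\frac1S\,\E\Big[\sum_{s<S}G^s_i(A,B)\Big]\le\frac{\E\|\lambda^S\|}{S}\le\frac{\sqrt{\E\|\lambda^S\|^2}}{S}\le\epsilon .
\]

\emph{Running time.} The mechanism is described by $\D$ and the integers $V$ and $S$. It simulates fewer than $S=O(mn^3N^2/\epsilon^3)$ rounds with $N$ calls to $A_\F$ each, and then makes one more call.

Let $Q$ be the product of the denominators of all $nN$ values, so $Q$ has at most $nN\ell$ bits. Every coordinate of $G^s$ is an integer multiple of $1/Q$. Every counter is therefore a multiple of $1/Q$ in $[0,2nS]$, and all arithmetic can be done exactly in polynomial time. Each coordinate of the two terms inside the parentheses in~\eqref{eq:phi} lies in $[0,V+2nNS]$, and $q_i(A)\ge2^{-\ell}$. Hence $|\varphi_{ij}(A)|\le2^{\ell}(V+2nNS)$. As $f_{ij}(A)$ is a multiple of $2^{-mn}$ within $1$ of $\varphi_{ij}(A)$, it has $O(\ell+mn+\log(N/\epsilon))$ bits.
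\end{proof}

The algorithm of~\cite{CDW12} lists the virtual VCG rules in its mixture. Such a list can be obtained from $\widehat M$ by sampling, at the price of the usual failure probability. The short proof is in Appendix~\ref{app:list}.

\begin{corollary}\label{cor:list}
For all $\epsilon,\eta\in(0,1)$, one can compute a list of mechanisms $M_\lambda$ whose uniform mixture is ex-post IR and, with probability at least $1-\eta$, is $\epsilon$-BIC with revenue at least $\opt-\epsilon$. The time and the number of calls to $A_\F$ are polynomial in $\ell,n,N,1/\epsilon$ and $\log(1/\eta)$, and the weights obey the bit bound of Theorem~\ref{thm:main}. Running the mixture takes one call to $A_\F$.
\end{corollary}

Hard budget constraints, which~\cite{CDW12} also accommodates, are treated in Appendix~\ref{app:budgets}.

\begin{remark}
Suppose $A_\F$ is a deterministic algorithm that, on every input, attains at least $\alpha$ times the maximum weight, where $0<\alpha\le1$. The proof of Lemma~\ref{lem:lagrange} then gives $W(M_\lambda)\ge\alpha W(M)-2mn$, so the lemma holds with $\alpha\,\opt$ in place of $\opt$. The rest of the argument is unchanged, and $\widehat M$ is $\epsilon$-BIC with revenue at least $\alpha\,\opt-\epsilon$. For such algorithms this recovers the approximation-preserving reduction of~\cite{CDW13a}.
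\end{remark}

\appendix

\section{Omitted Proof from Section~\ref{sec:revenue}}\label{app:list}

We use Hoeffding's inequality~\cite{Hoeffding}. It states that the average of $R$ independent copies of a random variable with values in an interval of length $c$ exceeds its mean by more than $\epsilon$ with probability at most $e^{-2R\epsilon^2/c^2}$.

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Draw $R=\lceil8(mn/\epsilon)^2\ln((N^2+1)/\eta)\rceil$ independent copies of $\lambda^\sigma$, and list the corresponding mechanisms. Consider the random variable $-\rev(M_{\lambda^\sigma})$ and the coordinates of $g(M_{\lambda^\sigma})$. There are at most $N^2+1$ of these variables, and each takes values in an interval of length $4mn$. By~\eqref{eq:mix}, their means are $-\rev(\widehat M)$ and the coordinates of $g(\widehat M)$.

By Hoeffding's inequality and a union bound, with probability at least $1-\eta$ none of their averages over the list exceeds its mean by more than $\epsilon$. In that event the uniform mixture is $2\epsilon$-BIC and has revenue at least $\opt-2\epsilon$. Run the construction with $\epsilon/2$ in place of $\epsilon$. The cost is that of $R$ executions of $\widehat M$.
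\end{proof}

\section{Accommodating Budget Constraints}\label{app:budgets}

Let bidder $i$ have a known budget $\beta_i\ge0$ of bit complexity at most $\ell$. Budgets are rescaled together with the values. Let $\opt_\beta\ge0$ be the supremum of revenue over BIC and interim IR mechanisms with $p_i(A)\le\beta_i$ for all $i$ and $A$. As in~\cite{CDW12}, we now ask only for interim IR.

\begin{proposition}
There is an $\epsilon$-BIC and interim IR mechanism with revenue at least $\opt_\beta-\epsilon$ that never charges a bidder more than her budget. Its allocation rule is a distribution over simple virtual VCG allocation rules. It can be described and run with polynomially many steps and calls to $A_\F$, on weights that obey the bit bound of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Put $c_i=\min\{n,\beta_i\}$. In the definition of $\opt_\beta$ we may assume that $p_i(A)\in[-n,c_i]$. The upper bound follows from IR and the budget. If bidder $i$'s lowest price is $-n-c$ with $c>0$, then by BIC each of her types has utility at least $n+c$, and so pays at most $-c$. Adding $c$ to all her payments moves her prices into $[-n,0]$ and preserves BIC and IR.

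Treat staying out as one more deviation $\bot$, with gain $g_i(A,\bot)=p_i(A)-A\cdot\pi_i(A)$. Give it a multiplier $\lambda_i(A,\bot)$, and include this multiplier in the sum $a_i(A)$. Identity~\eqref{eq:L} still holds. Make two changes to $M_\lambda$:
\begin{itemize}
\item in~\eqref{eq:phi}, replace $\max\{a_i(A),b_i(A)\}$ by $a_i(A)$;
\item charge type $A$ the flat price $c_i$ if $b_i(A)>a_i(A)$, and $-n$ otherwise.
\end{itemize}
These prices maximize the price terms of~\eqref{eq:L} over $[-n,c_i]$. The remaining terms of~\eqref{eq:L} are the expected virtual welfare, which $M_\lambda$ maximizes to within $2mn$ as before. So Lemma~\ref{lem:lagrange} holds with $\opt_\beta$ in place of $\opt$.

In the counter process, let $G^s_i(A,\bot)$ be the negative of type $A$'s utility on $(A,t^s_{-i})$. Now $G^s$ has at most $2N^2$ coordinates, each in $[-3n,3n]$, so $\|G^s\|^2\le18n^2N^2$. Take $V=11n^2N^2/\epsilon$, so that $4mn+18n^2N^2\le2V\epsilon$, and define $S$ from $V$ as before. Revenue is still at most $mn$, so the proofs of Lemma~\ref{lem:drift} and Theorem~\ref{thm:main} apply. For the running time, $Q$ also includes the denominators of the budgets, and the counters are at most $3nS$.

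We obtain revenue at least $\opt_\beta-\epsilon$, and every gain is at most $\epsilon$, including the gains from $\bot$. Refunding $\epsilon$ to every bidder makes the mechanism interim IR. It leaves the gains from misreporting unchanged and costs $m\epsilon$. Finally, replace $\epsilon$ by $\epsilon/(m+1)$.
\end{proof}

\end{document}
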